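# Rotating black holes in shift-symmetric scalar-tensor gravity: from no charge to no hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shift symmetry forbids a scalar charge for stationary black holes, but in theories with higher-derivative interactions it has remained possible that rotating black holes carry hair with a faster falloff. Here we show that a stationary scalar field that is smooth on the horizon must be constant, for any spin and any strength of the couplings. The result holds in all regular kinetic gravity braiding theories, for a derivative coupling to the Einstein tensor, and in every regular quartic Horndeski or class Ia quadratic DHOST theory that obeys one inequality at zero scalar gradient. The proof allows for extremal and multiple horizons and extends to higher dimensions. In the remaining regular Horndeski theories, we show that any hair would have short-wavelength perturbations of negative energy. The only possible exception requires both the leading quintic coupling and an extremum of the scalar on a nonextremal horizon.

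## I. INTRODUCTION

Adding a scalar field to general relativity (GR) without introducing ghosts leads to the Horndeski theories [1] and to their beyond Horndeski [2] and degenerate higher-order (DHOST) extensions [3–5]. If the scalar is to stay light, it is natural to impose the shift symmetry $\psi\to\psi+\text{const}$. Whether these theories can be tested with isolated black holes then depends on whether black holes support a nontrivial scalar profile, or hair.

We consider the action $S=\frac12M_{\rm Pl}^2\int d^4x\sqrt{-g}\,L$, with

$$
\begin{aligned}
L={}&K-G_3\Box\psi+G_4R+2B\sigma_2+A_3\,\Box\psi\,\psi^\mu\Pi_{\mu\nu}\psi^\nu+A_4\,\psi^\mu(\Pi^2)_{\mu\nu}\psi^\nu\\
&+G_5G^{\mu\nu}\Pi_{\mu\nu}-G_{5X}\sigma_3+F_5N_3^{\mu\nu}\psi_\mu\psi_\nu+L_{\rm rem}.
\end{aligned}\tag{1}
$$

Here $\psi_\mu=\nabla_\mu\psi$ and $\Pi_{\mu\nu}=\nabla_\mu\nabla_\nu\psi$, and the coefficients are smooth functions of $X=-\psi_\mu\psi^\mu/2$. The $\sigma_k$ are the elementary symmetric polynomials of the eigenvalues of $\Pi^\mu{}_\nu$, and $N_k=\partial\sigma_{k+1}/\partial\Pi$. The remainder is $L_{\rm rem}=C^{\alpha\beta\mu\nu}\psi_\alpha\psi_\beta\psi_\mu\psi_\nu$, where $C$ is any smooth tensor function of $\psi_\mu$, $\Pi_{\mu\nu}$ and the Riemann tensor.

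Horndeski theories have $B=G_{4X}$ and $A_3=A_4=F_5=L_{\rm rem}=0$. The action also contains the beyond Horndeski theories and the quadratic DHOST theories of class Ia.

For a canonical scalar, hair is excluded by the arguments of Hawking [6] and Bekenstein [7], which Graham and Jha extended to $K$-essence [8]. Higher-derivative interactions were first covered by Hui and Nicolis [9], for static and spherical black holes. Their theorem was later extended to slow rotation [10,11] and, in spherical symmetry, to DHOST theories [12]. A linear coupling to the Gauss–Bonnet invariant evades it [10].

Much less is known at finite spin. Saravani and Sotiriou proved that the scalar charge, i.e. the coefficient of the $1/r$ term in $\psi$, vanishes for stationary black holes in regular Horndeski theories [13]. Capuano, Santoni and Barausse proved the same for circular black holes in general shift-symmetric theories [14]. They stressed that this leaves the higher multipoles unconstrained, and beyond $K$-essence they could exclude those only order by order in the couplings. The review [15] likewise reports only the vanishing of the charge. The difficulty is that the scalar equation is no longer an ordinary differential equation, as it is in Ref. [9], while the integrand in Bekenstein's argument no longer has a definite sign.

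In this paper we show that a definite sign is needed only where $\psi$ is close to its minimum. There the gradient is small and the Hessian is nearly semidefinite, which controls the higher-derivative terms however large their coefficients are. Because the scalar charge vanishes, it suffices to treat either the minimum or the maximum. This freedom removes any condition on the sign of the cubic Galileon coupling.

We prove the no-hair theorem in Sec. II and extend it to higher dimensions and other backgrounds in Sec. III. In Sec. IV we turn to the Horndeski theories that it does not cover, and show that hair there would come with negative-energy perturbations.

*Notation and conventions:* The signature is mostly plus and $G_{iX}=dG_i/dX$. We write $t_k={\rm tr}\,\Pi^k$, so that $\sigma_1=\Box\psi$, $2\sigma_2=\sigma_1^2-t_2$ and $6\sigma_3=\sigma_1^3-3\sigma_1t_2+2t_3$. One has $N_0=g$ and $N_k=\sigma_kg-\Pi N_{k-1}$. From now on, coupling functions and their derivatives are evaluated at $X=0$ unless an argument is shown.

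## II. NO-HAIR THEOREM FOR ROTATING BLACK HOLES

We require flat space with constant $\psi$ to be a healthy vacuum:

$$K=0,\qquad K_X>0,\qquad G_4>0.\tag{2}$$

Only six combinations of the couplings will matter:

$$
\begin{gathered}
c_1=K_X,\qquad c_2=-2G_{3X},\qquad c_3=6\Big[A_3+\frac{(G_4B)_X}{G_4}\Big],\\
c_4=-4G_{5XX}-20F_5,\qquad \Delta=2(A_3+A_4)-\frac{3(B-G_{4X})^2}{G_4},\qquad\gamma=G_{5X}.
\end{gathered}\tag{3}
$$

The redefinition $\psi\to-\psi$ preserves the form of the action. It reverses the signs of $c_2$, $c_4$ and $\gamma$, and leaves $c_1$, $c_3$ and $\Delta$ unchanged.

We assume the following about the solution:

(i) The exterior region $\mathcal D$ is connected. It has a stationary Killing vector $\partial_t$ and, possibly, rotational Killing vectors $\partial_{\phi_a}$, all commuting. At each point of $\mathcal D$, some linear combination of them is timelike.

(ii) The union of $\mathcal D$ and its future horizon is $\mathbb R\times\Sigma$, with $\partial_t$ generating the first factor. The manifold $\Sigma$ consists of a compact part, whose boundary includes the horizon cross section, and one asymptotically flat end. In that end $g_{\mu\nu}-\eta_{\mu\nu}$ and $\psi-\psi_\infty$ are $O(1/r)$, and each of the first three derivatives gains a factor $1/r$.

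(iii) The scalar is invariant under these Killing vectors. Both $\psi$ and $g_{\mu\nu}$ are smooth up to and including the horizon.

(iv) Each component of the horizon is a Killing horizon of some $\xi=\partial_t+\Omega^a\partial_{\phi_a}$, with constant surface gravity $\kappa\ge0$. If $\kappa=0$, the timelike condition in (i) also holds in the near-horizon geometry, as it does for extremal Kerr.

Assumption (i) covers static black holes with no spatial symmetry, as well as the circular metrics of Ref. [14]. It allows ergoregions and does not require circularity. The horizon may have any topology and any finite number of components, including none. Assumption (iii) is a stronger regularity requirement than the finiteness of the norm of the shift current used in Refs. [9,14].

**Theorem 1.** *Suppose that Eq. (2) holds and that*

$$\gamma=0,\qquad c_3\ge0,\qquad\Delta\ge0,\qquad c_2c_4\ge0.\tag{4}$$

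*Then every solution satisfying (i)–(iv) has constant $\psi$ and $R_{\mu\nu}=0$ throughout $\mathcal D$.*

The uniqueness theorems of GR [16] then apply unchanged and, under their usual hypotheses, identify the exterior with Kerr. Conditions (4) are used only in the last step of the proof. Everything before that step holds for arbitrary couplings satisfying Eq. (2).

### A. The scalar field near its minimum

We first need a measure of the size of tensors that behaves well at the horizon. Given a unit timelike vector $u$, let $|\cdot|$ be the norm defined by the positive metric $g_{\mu\nu}+2u_\mu u_\nu$. Let $\psi_{\min}=\inf_{\mathcal D}\psi$. In Appendix B we show that $u$ can be chosen, at each point, as a combination of the Killing vectors with two properties:

(a) The norms of $\nabla\psi$, $\Pi$, $\nabla\Pi$, the Riemann tensor and its first derivative are bounded on $\mathcal D$.

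(b) Any sequence of points with $\psi\to\psi_{\min}$ has a subsequence along which $\nabla\psi$, $\Pi$ and the Riemann tensor converge, in suitable orthonormal frames with time leg $u$. The limits are the values taken by a solution of the field equations at a point where

$$\psi_\mu=0,\qquad\Pi^\mu{}_\nu={\rm diag}(\lambda_0,\lambda_1,\lambda_2,\lambda_3),\qquad\lambda_i\ge0.\tag{5}$$

We call such a set of limiting values a *minimum* of $\psi$. It may lie in $\mathcal D$, at infinity, on the bifurcation surface of a nonextremal horizon, or in the near-horizon geometry of an extremal one. On a bifurcation surface $\lambda_0=\lambda_1$, and in all other cases $\lambda_0=0$.

Since $u^\mu\psi_\mu=0$, we have $|\nabla\psi|^2=\psi_\mu\psi^\mu$ everywhere in $\mathcal D$.

The scalar equation is the conservation law $\nabla_\mu J^\mu=0$ for the shift current. Appendix A shows that, given (a), there is a constant $C$ such that

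$$|J+c_1\nabla\psi|\le C\big(|\nabla\psi|+|\Pi|+|{\rm Ric}|\big)\,|\nabla\psi|.\tag{6}$$

In particular, $|J|$ is bounded by a constant times $|\nabla\psi|$.

The same appendix gives the field equations at a point where $\psi_\mu=0$. The metric equation is

$$G_4G_{\mu\nu}+G_{4X}\big(\Pi^2-t_2g\big)_{\mu\nu}+B\Big[\tfrac12(\sigma_1^2+t_2)g-\sigma_1\Pi\Big]_{\mu\nu}-\gamma N_{3\,\mu\nu}=0.\tag{7}$$

If $\gamma=0$, this equation eliminates all curvature from the scalar equation, which becomes

$$P(\Pi)\equiv c_1\sigma_1+c_2\sigma_2+c_3\sigma_3+c_4\sigma_4+\Delta\,\sigma_1t_2=0.\tag{8}$$

### B. An integral identity

Near each horizon component we use Gaussian null coordinates built on a rotation-invariant cross section [17,18]:

$$ds^2=-y\alpha\,dv^2+2\,dv\,dy+2y\,h_A\,dx^Adv+q_{AB}\,dx^Adx^B.\tag{9}$$

Here $\xi=\partial_v$, the exterior is $y>0$, and $\alpha=2\kappa$ at $y=0$. The coordinate $y$ is invariant under all the Killing vectors.

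Let $\Sigma_{\epsilon,\rho}$ be the part of $\Sigma$ between the surfaces $y=\epsilon$ and $r=\rho$. Let $d\mu$ be the spacetime volume element per unit Killing time $t$. For a $t$-independent vector $W$, the integral of $\nabla_\mu W^\mu\,d\mu$ over $\Sigma_{\epsilon,\rho}$ equals the flux through $r=\rho$ minus $\int_{y=\epsilon}W^y\sqrt q\,d^2x$.

Since $u^\mu\partial_\mu y=0$, the Cauchy–Schwarz inequality gives

$$|J^y|\le|J|\sqrt{g^{yy}},\qquad g^{yy}=y\alpha+y^2h_Ah^A.\tag{10}$$

The inner flux of $J$ therefore tends to zero with $\epsilon$. Taking $W=J$, we find that the flux of $J$ through every large sphere is exactly zero. This is the vanishing of the scalar charge found in Refs. [13,14].

Now take $W=\chi(\psi)J$, where $\chi$ is any smooth function. The inner flux again tends to zero by Eq. (10). On the outer sphere, $\chi(\psi)=\chi(\psi_\infty)+O(1/\rho)$. The constant term multiplies the vanishing flux of $J$, and the rest contributes $O(1/\rho)$ because $|J|=O(1/\rho^2)$. Hence

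$$\lim_{\epsilon\to0,\ \rho\to\infty}\int_{\Sigma_{\epsilon,\rho}}\chi'(\psi)\,J^\mu\psi_\mu\,d\mu=0.\tag{11}$$

For $\chi=\psi$ this is Bekenstein's identity [7]. We will instead truncate $\chi$, as is done in proofs of the weak maximum principle for elliptic equations [19].

### C. Completion of the proof

**Lemma.** *For arbitrary couplings satisfying Eq. (2), if $\Pi=0$ at every minimum, then $\psi$ is constant.*

*Proof.* At a minimum with $\Pi=0$, Eq. (7) gives $R_{\mu\nu}=0$. By property (b), $|\nabla\psi|+|\Pi|+|{\rm Ric}|$ then tends to zero along every sequence with $\psi\to\psi_{\min}$. Thus there is a value $\psi_*>\psi_{\min}$ such that this sum is below $c_1/(2C)$ on the nonempty open set $\mathcal U=\{\psi<\psi_*\}$. Equation (6) gives

$$J^\mu\psi_\mu\le-\tfrac12c_1|\nabla\psi|^2\qquad\text{on }\mathcal U.\tag{12}$$

Choose $\chi$ with $\chi'<0$ for $\psi<\psi_*$ and $\chi'=0$ otherwise. The integrand in Eq. (11) is then nonnegative everywhere, so it vanishes, and $\nabla\psi=0$ on $\mathcal U$.

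On any connected component of $\mathcal U$, the scalar therefore equals a constant smaller than $\psi_*$. By continuity, that component is closed in $\mathcal D$ as well as open. It is therefore all of $\mathcal D$. ∎

No assumption on $J^\mu\psi_\mu$ was needed outside $\mathcal U$. Also, $\mathcal U$ may extend to infinity, which is where the vanishing of the charge is used.

We can now prove Theorem 1. Since $c_2c_4\ge0$, we may replace $\psi$ by $-\psi$ if necessary so that $c_2\ge0$ and $c_4\ge0$. At a minimum, every term of Eq. (8) is then nonnegative, by Eqs. (4) and (5). Each term must vanish, and in particular $\sigma_1=\sum_i\lambda_i=0$. Hence $\Pi=0$ at every minimum, and the Lemma shows that $\psi$ is constant. Equation (7) then holds everywhere and gives $R_{\mu\nu}=0$. ∎

### D. Theories covered

Given Eq. (2), the theorem applies to the following cases.

1. **Kinetic gravity braiding** [20], $L=R+K(X)-G_3(X)\Box\psi$, including the cubic Galileon. Here $c_3=c_4=\Delta=\gamma=0$, so there is no further condition on $K(X)$ or $G_3(X)$. In particular, $K_X(X)$ may change sign away from $X=0$, which is not allowed in Ref. [8].

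2. **Horndeski theories with $G_5(X)=0$.** Here $\Delta=0$ and $c_3=3(G_4^2)_{XX}/G_4$, so the only condition is
$$(G_4^2)_{XX}\ge0.\tag{13}$$
The coupling $G^{\mu\nu}\psi_\mu\psi_\nu$ corresponds to $G_4(X)=1+\beta X$, which satisfies Eq. (13) for every $\beta$.

3. **Class Ia quadratic DHOST theories.** At $X=0$, and in our conventions, the degeneracy condition that fixes $A_4$ [4,5] reads $A_4=-A_3+3(B-G_{4X})^2/(2G_4)$. This is precisely $\Delta=0$, which provides a check on Eq. (8). The only condition is then $c_3\ge0$.

4. **The DHOST theories compatible with gravitational-wave constraints on dark energy** [14,21]. These have $B(X)=A_3(X)=0$ and $A_4=3G_{4X}^2/(2G_4)$. Thus $c_3=\Delta=0$, and there is no further condition, even if an arbitrary $G_3(X)$ is added.

In each case one may also add any $L_{\rm rem}$, with coefficients of any size.

## III. GENERALIZATION TO HIGHER DIMENSIONS AND OTHER BACKGROUNDS

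In $d>4$ dimensions, we replace the falloff in (ii) by $O(r^{3-d})$. The $\sigma_k$ are now symmetric polynomials of $d$ eigenvalues. Appendix B applies unchanged, and the error term on the outer sphere in Eq. (11) becomes $O(\rho^{3-d})$. The dimension otherwise enters only through the trace of Eq. (7). As shown in Appendix A, Eq. (8) holds with

$$\Delta=2(A_3+A_4)-\frac{2(d-1)}{d-2}\,\frac{(B-G_{4X})^2}{G_4}.\tag{14}$$

Theorem 1 therefore holds in every $d\ge4$. Since the horizon topology played no role, it covers black rings and multiple black holes as well as the spherical horizons considered in Ref. [14].

The asymptotically flat end may also be replaced by a cosmological horizon satisfying (iv). Then $\Sigma$ is compact, and Eq. (11) follows from Eq. (10) alone. Allowing $K\ne0$ adds $-Kg_{\mu\nu}/2$ to the left-hand side of Eq. (7). For $d=4$ and $\gamma=0$, Eqs. (6) and (8) remain valid after the replacements

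$$c_1\to K_X+\frac{(B-2G_{4X})K}{G_4},\qquad{\rm Ric}\to{\rm Ric}+\frac{K}{2G_4}\,g.\tag{15}$$

If the new $c_1$ is positive and Eq. (4) holds, the same proof shows that $\psi$ is constant between the horizons.

Finally, suppose that $G_{4X}=B=\gamma=0$ at $X=0$, as in kinetic gravity braiding. The Ricci tensor then drops out of Eq. (6), and Eq. (8) follows from the scalar equation alone. The proof that $\psi$ is constant never uses the metric equation. It thus applies to a test field on any background satisfying our assumptions, and in the presence of any smooth matter not directly coupled to $\psi$. For these theories, it covers charged black holes and black holes with disks, and extends the theorem for spherical stars of Ref. [22] to rotating ones.

## IV. EVADING THE NO-HAIR THEOREM

### A. The remaining Horndeski theories

The pointwise argument can fail when Eq. (4) is violated. For instance, if $c_3<0$ and $\Delta=\gamma=0$, Eq. (8) has a solution $\Pi={\rm diag}(0,\lambda,\lambda,\lambda)$ with $\lambda>0$, for either sign of $c_2$.

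The Lemma still applies, however. A hairy solution must have both a minimum and a maximum with $\Pi\ne0$. For $\gamma=0$, Eq. (8) shows that at such a point

$$c_1\le|c_2|\,|\Box\psi|+(|c_3|+|\Delta|)\,|\Box\psi|^2+|c_4|\,|\Box\psi|^3.\tag{16}$$

Hair therefore cannot be uniformly small. We now show that, in four-dimensional Horndeski theories, it would also be pathological. Related results for Galileon solitons in flat space were obtained by a different argument in Ref. [23].

Consider a minimum, with the frame of Eq. (5). Let $k_{ij}=R^{ij}{}_{ij}$ (no sum) be the sectional curvatures, so that $G^i{}_i=-\sum k_{jl}$, with the sum over pairs $j<l$ not containing $i$. Define $\hat k_{ij}=k_{ij}-(G_{4X}/G_4)\lambda_i\lambda_j$. For Horndeski theories, the diagonal components of Eq. (7) are

$$\sum_{j<l,\ j,l\ne i}\hat k_{jl}=-\frac{\gamma}{G_4}\prod_{j\ne i}\lambda_j.\tag{17}$$

The scalar equation, before the curvature is eliminated, is (Appendix A)

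$$E\equiv c_1\sigma_1+c_2\sigma_2+6G_{4XX}\sigma_3+c_4\sigma_4-2G_{4X}G^{\mu\nu}\Pi_{\mu\nu}-2\gamma\sum_{i<j}\lambda_i\lambda_jk_{i'j'}=0,\tag{18}$$

where $i'j'$ is the pair complementary to $ij$.

Horndeski equations are of second order. Short-wavelength perturbations at this point are therefore governed by the variation of Eqs. (7) and (18) with respect to $\Pi$ and the curvature, at fixed $\psi_\mu=0$.

Take a perturbation that depends only on the coordinate along one frame direction $n$, and denote the other three directions by $a,b,c$. It changes $\lambda_n$ by $\partial_n^2\delta\psi$, and changes only the components $R_{nanb}$ of the curvature. Equation (7) forces the off-diagonal $\delta R_{nanb}$ to vanish and fixes the three $\delta k_{na}$ in terms of $\delta\lambda_n$. Substituting these into Eq. (18) gives $\delta E=Z_n\,\delta\lambda_n$, which defines $Z_n$.

For spatial $n$ the perturbation is static in the frame of $u$ and satisfies the gravitational constraints. Its energy density is minus its quadratic Lagrangian. Up to a positive constant, this is

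$$\tfrac12Z_n(\partial_n\delta\psi)^2,\tag{19}$$

with the mixing with gravity fully included. In the vacuum $Z_n=c_1>0$.

**Theorem 2.** *In a four-dimensional shift-symmetric Horndeski theory satisfying Eq. (2), consider a solution that obeys (i)–(iv) and has nonconstant $\psi$. Then $Z_n<0$ for some spatial direction at a minimum or a maximum of $\psi$, unless $\gamma\ne0$ and $\det\Pi\ne0$ at one of these extrema.*

*Proof.* Hold $\lambda_a$ and $k_{ab}$ fixed. Both $E$ and the three equations (17) with $i\ne n$ are affine in the variables $(\lambda_n,k_{na})$. The solutions of those three equations form a line parametrized by $\lambda_n$, on which $E=E_n+Z_n\lambda_n$, where $E_n$ is the value at $\lambda_n=0$. The background lies on this line and has $E=0$. Hence

$$\lambda_nZ_n=-E_n.\tag{20}$$

To compute $E_n$, let $s_k$ be the elementary symmetric polynomials of $\lambda_a,\lambda_b,\lambda_c$. At $\lambda_n=0$, the three equations read $\hat k_{bc}+k_{nb}+k_{nc}=0$ and permutations. Equation (17) with $i=n$ involves only the fixed quantities and gives $\sum_{b<c}\hat k_{bc}=-\gamma s_3/G_4$. It follows that

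$$k_{na}=\hat k_{bc}+\frac{\gamma s_3}{2G_4},\qquad G^{\mu\nu}\Pi_{\mu\nu}=-\frac{3G_{4X}}{G_4}\,s_3.$$

Equation (18) then yields

$$E_n=c_1s_1+c_2s_2+c_3s_3-\frac{\gamma^2}{G_4}s_2s_3-2\gamma\sum_{b<c}\lambda_b\lambda_c\hat k_{bc}.\tag{21}$$

Whichever sign we choose for $\psi$, the Lemma provides a minimum with $\Pi\ne0$. By Eq. (20), it is enough to find an $n$ with $E_n>0$ there.

*Case $\gamma=0$.* Summing Eq. (21) over the four directions gives

$$\sum_nE_n=3c_1\sigma_1+2c_2\sigma_2+c_3\sigma_3=c_1\sigma_1-c_3\sigma_3-2c_4\sigma_4,\tag{22}$$

where the second form follows by subtracting $2P=0$. If $c_3\ge0$, choose the sign of $\psi$ so that $c_2\ge0$, and the first form is positive. If $c_3<0$, choose it so that $c_4\le0$, and the second form is positive.

*Case $\gamma\ne0$.* Choose the sign of $\psi$ so that $c_2\ge0$. If $\det\Pi=0$, some eigenvalue $\lambda_z$ vanishes. For each of the three directions $n\ne z$, let $b,c$ be the two directions other than $n$ and $z$. Then $s_3=0$, and

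$$E_n=c_1(\lambda_b+\lambda_c)+\lambda_b\lambda_c\big(c_2-2\gamma\hat k_{bc}\big).\tag{23}$$

By Eq. (17) with $i=z$, the three values of $c_2-2\gamma\hat k_{bc}$ add up to $3c_2+2\gamma^2\sigma_3/G_4\ge0$. At least one of them is therefore nonnegative. For that $n$ we have $E_n>0$, unless $\lambda_b=\lambda_c=0$. In the latter case $\Pi$ has rank one, so Eq. (7) gives $G_{\mu\nu}=0$ and Eq. (18) gives $c_1\lambda_n=0$. This contradicts $\Pi\ne0$.

It remains to check that $n$ can be taken spatial. If $n=0$, Eq. (20) requires $\lambda_0>0$, so the minimum lies on a bifurcation surface. There the flow of $\xi$ acts as a boost in the $01$ plane, so $\lambda_0=\lambda_1$ and $k_{0A}=k_{1A}$ for $A=2,3$. Hence $E_1=E_0>0$. ∎

For $\gamma=0$, combining the field equations into Eq. (8) shows that the scalar propagates with the diagonal effective metric $\partial P/\partial\Pi$, whose eigenvalues are the $Z_i$. A negative $Z_n$ then means a gradient instability if $Z_0>0$, a ghost if $Z_0<0$, and a degenerate kinetic term if $Z_0=0$.

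The exception in Theorem 2 is narrow. Any Killing vector $\zeta$ that preserves $\psi$ satisfies $\Pi_{\mu\nu}\zeta^\nu=0$ at a critical point. Thus $\det\Pi\ne0$ is possible only on a bifurcation surface and, for an axisymmetric black hole, only where that surface meets the axis. For extremal black holes and horizonless solutions there is no exception.

### B. Time dependence and Gauss–Bonnet coupling

The known hairy black holes are consistent with these results. A scalar that grows linearly in time [24,25] violates (iii), and $\nabla\psi$ need no longer be spacelike. This is how the rotating cubic Galileon solutions of Ref. [26] evade Theorem 1.

A linear Gauss–Bonnet coupling corresponds to $G_5(X)\propto\ln|X|$ [27], which is not smooth at $X=0$. Its current does not vanish with $\nabla\psi$, so Eq. (6) fails.

## V. CONCLUSIONS

For a broad class of shift-symmetric theories, we have strengthened the vanishing of the scalar charge [13,14] to the absence of any scalar profile. The theorem holds at arbitrary spin and makes no expansion in the couplings. It extends the conclusion of Ref. [9] beyond spherical symmetry, and that of Refs. [7,8] beyond first-derivative interactions. In kinetic gravity braiding, and in the DHOST theories singled out by gravitational-wave constraints, it needs only smooth couplings and a healthy vacuum. Under our assumptions, isolated black holes in these theories are exactly those of GR.

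Some questions remain open. When Eq. (4) fails, we have not shown that hairy solutions are absent. For Horndeski theories we have shown that they would have negative-energy perturbations, apart from the exception in Theorem 2, which we have not been able to remove. We also have not treated the cubic DHOST theories that lie outside the action (1).

## APPENDIX A: FIELD EQUATIONS AT SMALL SCALAR GRADIENT

We work in $d$ dimensions, except in the last paragraph. The identity $2\sigma_2=\nabla_\mu(\psi^\mu\Box\psi-\Pi^{\mu\nu}\psi_\nu)+R_{\mu\nu}\psi^\mu\psi^\nu$ shows that, up to a total derivative,

$$2B(X)\sigma_2\simeq B(X)R_{\mu\nu}\psi^\mu\psi^\nu+B_X(X)\big[\sigma_1\Pi_{\mu\nu}-(\Pi^2)_{\mu\nu}\big]\psi^\mu\psi^\nu.$$

The constant parts of $G_3$ and $G_5$ also multiply total derivatives. Taylor expanding the coupling functions, we can therefore write

$$L\simeq G_4R-\gamma\sigma_3+M^{\mu\nu}\psi_\mu\psi_\nu+L'_{\rm rem}.\tag{A1}$$

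This is exact, with $L'_{\rm rem}$ of the same form as $L_{\rm rem}$ and

$$
\begin{aligned}
M={}&-\tfrac12\big[K_X-G_{3X}\sigma_1+G_{4X}R+\gamma G^{\alpha\beta}\Pi_{\alpha\beta}-G_{5XX}\sigma_3\big]g+B\,{\rm Ric}\\
&+(A_3+B_X)\sigma_1\Pi+(A_4-B_X)\Pi^2+F_5N_3.
\end{aligned}\tag{A2}
$$

*The current.* The scalar equation is $E\equiv-\nabla_\mu J^\mu=0$, with $J^\mu=\partial L/\partial\psi_\mu-\nabla_\nu(\partial L/\partial\Pi_{\mu\nu})$. Writing $M^{\alpha\beta,\mu\nu}=\partial M^{\alpha\beta}/\partial\Pi_{\mu\nu}$, symmetrized in $\mu\nu$, we find

$$J^\mu=2M^{\mu\nu}\psi_\nu-\nabla_\nu\big(M^{\alpha\beta,\mu\nu}\psi_\alpha\psi_\beta\big)+\gamma\nabla_\nu N_2^{\mu\nu}+O(|\nabla\psi|^3).\tag{A3}$$

Since $N_2{}^\mu{}_\nu=\frac12\delta^{\mu\alpha\beta}_{\nu\rho\sigma}\Pi^\rho_\alpha\Pi^\sigma_\beta$, commuting derivatives gives

$$\nabla^\nu N_2{}^\mu{}_\nu=\tfrac12\delta^{\mu\alpha\beta}_{\nu\rho\sigma}R^{\nu\rho}{}_{\alpha\tau}\psi^\tau\,\Pi^\sigma_\beta.\tag{A4}$$

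With the bounds (a), the second and third terms of Eq. (A3) are $O\big((|\nabla\psi|+|\Pi|)|\nabla\psi|\big)$. Moreover, $2M=-c_1g+O(|\Pi|+|{\rm Ric}|)$. This proves Eq. (6).

*The metric equation.* At a point where $\psi_\mu=0$, a term survives only if every gradient in it has been differentiated. The remainder contains four gradients and receives at most two derivatives, so it contributes to neither field equation. The variation $\delta\Pi_{\mu\nu}=-\delta\Gamma^\rho_{\mu\nu}\psi_\rho$ supplies one more gradient and only one derivative. Hence $M^{\mu\nu}\psi_\mu\psi_\nu$ contributes only through its curvature part, $S^{\mu\nu}R_{\mu\nu}$, where

$$S^{\mu\nu}=B\psi^\mu\psi^\nu+G_{4X}Xg^{\mu\nu}+\gamma X\big(\Pi^{\mu\nu}-\tfrac12\sigma_1g^{\mu\nu}\big).$$

Varying $R_{\mu\nu}$ with respect to $g^{\mu\nu}$ gives

$$\tfrac12\Box S_{\mu\nu}+\tfrac12g_{\mu\nu}\nabla_\alpha\nabla_\beta S^{\alpha\beta}-\nabla_\alpha\nabla_{(\mu}S_{\nu)}{}^\alpha.$$

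At the point considered, $\nabla_\alpha\nabla_\beta(\psi_\mu\psi_\nu)=\Pi_{\alpha\mu}\Pi_{\beta\nu}+\Pi_{\alpha\nu}\Pi_{\beta\mu}$ and $\nabla\nabla X=-\Pi^2$. The first two terms of $S$ then give the $B$ and $G_{4X}$ terms of Eq. (7). The third gives

$$\gamma\big[\Pi^3-\tfrac12\sigma_1\Pi^2-\tfrac12t_2\Pi+\tfrac12(\sigma_1t_2-t_3)g\big].$$

Varying $-\gamma\sqrt{-g}\,\sigma_3$, including the connection in $\Pi$, gives $-\frac12\gamma(\sigma_1N_2-\sigma_3g)$. By Newton's identity $3\sigma_3=\sigma_1\sigma_2-\sigma_1t_2+t_3$, these two contributions add up to $-\gamma N_3$. This proves Eq. (7).

*The scalar equation.* At $\psi_\mu=0$, Eq. (A3) gives

$$E=-2M^{\mu\nu}\Pi_{\mu\nu}+2M^{\alpha\beta,\mu\nu}\Pi_{\alpha\mu}\Pi_{\beta\nu}-\gamma\nabla_\mu\nabla_\nu N_2^{\mu\nu}.\tag{A5}$$

The curvature-free structures in $M$ contribute to the first two terms as follows:

| Term in $M$ | $g$ | $\sigma_1g$ | $\sigma_3g$ | $\sigma_1\Pi$ | $\Pi^2$ | $N_3$ |
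|---|---|---|---|---|---|---|
| Term in $E$ | $-2\sigma_1$ | $-4\sigma_2$ | $-8\sigma_4$ | $6\sigma_3+2\sigma_1t_2$ | $2\sigma_1t_2$ | $-20\sigma_4$ |

The third entry uses ${\rm tr}(N_2\Pi^2)=\sigma_1\sigma_3-4\sigma_4$. In the last entry, the two terms of Eq. (A5) give $-8\sigma_4$ and $-12\sigma_4$, respectively. Collecting terms,

$$
\begin{aligned}
E={}&c_1\sigma_1+c_2\sigma_2+6(A_3+B_X)\sigma_3+c_4\sigma_4+2(A_3+A_4)\sigma_1t_2\\
&+G_{4X}R\sigma_1-2BR^{\mu\nu}\Pi_{\mu\nu}+\gamma E_\gamma,
\end{aligned}\tag{A6}
$$

where $E_\gamma=\sigma_1G^{\mu\nu}\Pi_{\mu\nu}-G^{\mu\nu}(\Pi^2)_{\mu\nu}-\nabla_\mu\nabla_\nu N_2^{\mu\nu}$.

For $\gamma=0$, reversing the trace of Eq. (7) gives

$$G_4\,{\rm Ric}=B\sigma_1\Pi-G_{4X}\Pi^2+\frac{B-G_{4X}}{d-2}\,t_2\,g.$$

It follows that

$$G_{4X}R\sigma_1-2BR^{\mu\nu}\Pi_{\mu\nu}=\frac{6BG_{4X}}{G_4}\sigma_3-\frac{2(d-1)}{d-2}\frac{(B-G_{4X})^2}{G_4}\sigma_1t_2.\tag{A7}$$

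Substituting this into Eq. (A6) proves Eqs. (8) and (14).

Finally, let $d=4$ and let $\Pi$ be diagonal. The first two terms of $E_\gamma$ equal $\sum_{i<j}\lambda_i\lambda_j(G^i{}_i+G^j{}_j)$. By Eq. (A4), the last term equals $\sum_{i<j}\lambda_i\lambda_j(k_{ii'}+k_{ij'}+k_{ji'}+k_{jj'})$. Their sum is $-2\sum_{i<j}\lambda_i\lambda_jk_{i'j'}$, which gives Eq. (18) in the Horndeski case.

## APPENDIX B: FRAMES NEAR THE HORIZON

We prove properties (a) and (b) of Sec. II A. By stationarity it suffices to consider $\Sigma$. We divide it into the asymptotic end, a collar of each horizon component, and a compact interior region. Any sequence has a subsequence that stays in a compact subset of the interior, tends to infinity, or approaches one point of the horizon. The vector $u$ does not need to be continuous, and we choose it separately on finitely many patches.

*Infinity.* Take $u\propto\partial_t$. All the tensors in (a) tend to zero, and the limit in (b) is flat space with constant $\psi$.

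*Interior.* By (i), a compact region is covered by finitely many compact patches, on each of which a fixed combination $\zeta$ of the Killing vectors is timelike. Taking $u\propto\zeta$ gives (a).

At a point where $\psi=\psi_{\min}$, the gradient vanishes and $\Pi_{\mu\nu}$ is a nonnegative bilinear form. Differentiating $\zeta^\nu\psi_\nu=0$ gives $\Pi_{\mu\nu}\zeta^\nu=0$. Diagonalizing $\Pi$ on the space orthogonal to $u$ then gives Eq. (5) with $\lambda_0=0$.

*Nonextremal horizon.* Write $\alpha=2\kappa+y\alpha_1$ in Eq. (9). Following Ref. [17], set $V=e^{\kappa v}$ and $y=-\kappa UV$. Then

$$ds^2=-2\,dU\,dV-U^2\alpha_1\,dV^2-2Uh_A\,dx^AdV+q_{AB}\,dx^Adx^B.\tag{B1}$$

The metric and $\psi=\psi(-\kappa UV,x)$ are smooth up to the bifurcation surface $U=V=0$, where the field equations hold by continuity.

For small $y>0$, the vector $\xi=\kappa(V\partial_V-U\partial_U)$ is timelike, and we take $u\propto\xi$. Its flow moves any point of the collar to one with $V=-U>0$. There $u\propto\partial_U+\partial_V$, which has a unit timelike limit as $V\to0$. This proves (a).

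Suppose that a minimizing sequence approaches $(y,x)=(0,x_0)$. At that point $\partial_A\psi=0$, the matrix $\partial_A\partial_B\psi$ is nonnegative, and $\partial_y\psi\ge0$. At $U=V=0$ and $x=x_0$, the full gradient therefore vanishes, and the only nonzero components of $\Pi$ are

$$\Pi_{UV}=-\kappa\,\partial_y\psi,\qquad\Pi_{AB}=\partial_A\partial_B\psi.$$

Since $g_{UV}=-1$, this is Eq. (5) with $\lambda_0=\lambda_1=\kappa\,\partial_y\psi\ge0$.

*Extremal horizon.* Now $\alpha=y\alpha_2$. To examine the point $(v,y,x)=(0,\epsilon,x)$, set $y=\epsilon y'$ and $v=v'/\epsilon$ [18]. The point moves to $(0,1,x)$, and

$$ds^2=-y'^2\alpha_2\,dv'^2+2\,dv'dy'+2y'h_A\,dx^Adv'+q_{AB}\,dx^Adx^B,\tag{B2}$$

with $\psi$ and all coefficient functions evaluated at $(\epsilon y',x)$. These fields depend smoothly on $\epsilon$ down to $\epsilon=0$, where they define the near-horizon geometry. They solve the field equations for $\epsilon>0$, and hence also for $\epsilon=0$.

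By (iv) and compactness, the cross section is covered by finitely many compact patches with the following property. On each patch, a fixed combination of $\partial_{v'}$ and the $\partial_{\phi_a}$ is timelike at $y'=1$ for all sufficiently small $\epsilon\ge0$. Taking $u$ along this combination proves (a).

A minimizing sequence then converges to a point of the near-horizon geometry at which the limiting field $\psi(0,x)$ attains its minimum. The argument given for the interior applies at that point and yields Eq. (5) with $\lambda_0=0$.
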